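\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohs}{\mathcal{O}^*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\homo}[1]{\textsc{Hom}(\ensuremath{#1})}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}

\begin{document}
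\title{Fine-grained communication complexity of the graph\\ homomorphism problem: the optimal base for every target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed graph $H$, the \homo{H} problem asks whether a given graph $G$ has a homomorphism to $H$. Dynamic programming on a tree decomposition solves it by passing $|H|^t$ bits across each separator of size $t$. Okrasa and Rzążewski asked for the optimal base of this exponential. They found it for projective cores, and for other targets under two algebraic conjectures.

We define a computable integer $\kappa(H)$, the size of the largest projective part of $H$, and prove that it is the optimal base for the amount of information that has to cross the separators. Suppose that $G$ is cut along a tree into $N$ arbitrary pieces, with separators of size at most $t$, and each piece is given to a different player. Then $\kappa(H)^t\cdot(tN)^{\Oh(1)}$ bits of communication suffice to solve \homo{H}, while $\Omega(\kappa(H)^t)$ bits are necessary already for two players. The result is unconditional. It holds for every graph $H$, and also for every constraint satisfaction problem with a finite template.

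For running times, we show that every base smaller than $\kappa(H)$ is excluded by the SETH for unbounded clause width, and that no reduction which translates constraints piece by piece can prove more. An algorithm with the matching running time remains open, as our players are computationally unbounded.
\end{abstract}

\section{Introduction}
Dynamic programming on a tree decomposition works by passing tables across small separators. For many problems a separator with $t$ vertices calls for a table with $c^t$ entries, which leads to the running time $\Ohs(c^t)$, where $\Ohs(\cdot)$ hides factors polynomial in the input size. One of the main goals of fine-grained parameterized complexity is to find the smallest possible base $c$.

Lower bounds on the base are conditional. In this paper the Strong Exponential Time Hypothesis (SETH) is the statement that \textsc{CNF-Sat} with $n$ variables and clauses of \emph{unbounded} width has no $\Ohs((2-\epsilon)^n)$ algorithm for any $\epsilon>0$. The variant with bounded width fell with the recent refutations of the ETH, but this one remains open~\cite{Kundu,MIT}. The model result concerns colorings, and holds even for the pathwidth $\pw(G)$ of the input graph $G$.

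\begin{theorem}[Lokshtanov, Marx, Saurabh~\cite{LMS}]\label{thm:LMS}
If $k\geq 3$ and $\epsilon>0$, then an $\Ohs((k-\epsilon)^{\pw(G)})$ algorithm for $k$-\textsc{Coloring} would refute the SETH.
\end{theorem}

\paragraph{Homomorphisms}
A \emph{homomorphism} from $G$ to $H$, also called an \emph{$H$-coloring} of $G$, is a map $V(G)\to V(H)$ that sends edges to edges. The problem of deciding whether an input graph is $H$-colorable is denoted by \homo{H}. Hell and Ne\v{s}et\v{r}il~\cite{HN} proved that it is NP-complete for every loopless non-bipartite $H$. If $H$ is allowed to be any finite relational structure, we obtain all constraint satisfaction problems (CSPs) with a finite template. Their dichotomy theorem is due to Bulatov~\cite{Bul17} and Zhuk~\cite{Zhuk20}.

The standard algorithm for \homo{H} has base $|H|$, the number of vertices of $H$. Okrasa and Rzążewski~\cite{OR} discovered that its optimality depends on the \emph{polymorphisms} of $H$, that is, on the homomorphisms $f\colon H^m\to H$. Such an $f$ is \emph{idempotent} if $f(x,\ldots,x)=x$ for all $x$, and $H$ is \emph{projective} if its only idempotent polymorphisms are the projections. It is enough to study \emph{cores}, which are graphs whose every endomorphism is an automorphism.

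\begin{theorem}[Okrasa, Rzążewski~\cite{OR}]\label{thm:OR}
Let $H$ be a connected core with at least three vertices. Let $H_1$ be a largest prime factor of $H$ with respect to the direct product, and let $k=|H_1|$.
\begin{compactenum}[(a)]
\item Given a tree decomposition of width $t$, one can solve \homo{H} in time $\Ohs(k^t)$.
\item If $H$ is projective or $H_1$ is truly projective, then an $\Ohs((k-\epsilon)^{\pw(G)})$ algorithm with $\epsilon>0$ would refute the SETH.
\end{compactenum}
\end{theorem}

True projectivity is a strengthening of projectivity, whose definition we will not need. To cover all targets, Okrasa and Rzążewski assumed two conjectures, which go back to questions of Larose and Tardif~\cite{Lar,LT}. The first of them was verified for graphs with at most seven vertices~\cite{BCL}. The classification for clique-width~\cite{GHKOS} also relies on projectivity assumptions.

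Classifications without such assumptions are known when the input may restrict or penalize colors at individual vertices. This is the case for list homomorphisms~\cite{EMR,OPR}, for their deletion variants~\cite{EFMR}, and for conservative finite-valued CSPs~\cite{GMOPRZ}. In these problems a reduction is free to work with any convenient subset of colors. Without lists there is no such freedom, and the whole algebraic structure of $H$ matters.

\paragraph{Our contribution}
We measure how much projectivity an arbitrary core contains. The \emph{projectivity number} $\kappa(H)$ of a core $H$ is the largest $k$ for which there are disjoint non-empty sets $B_1,\ldots,B_k\subseteq V(H)$ with the following property. Every idempotent polymorphism $f\colon H^m\to H$ has an index $i$ such that, for all $j$,
\[
x_1,\ldots,x_m\in B_1\cup\ldots\cup B_k \ \text{ and }\ x_i\in B_j\qquad\text{imply}\qquad f(x_1,\ldots,x_m)\in B_j .
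\]
For a general $H$ we take the projectivity number of its core. A core is projective if and only if $\kappa(H)=|H|$. At the other extreme, $\kappa(H)=1$ is the tractability condition of the CSP dichotomy theorem~\cite{BJK,Bul17,Zhuk20}, and every loopless non-bipartite graph has $\kappa(H)\geq2$~\cite{Bul05}.

We show that $\kappa(H)$ determines how much information has to cross a separator. A \emph{layout} consists of a tree $\cT$ with $N\geq2$ nodes and a finite set $X_a$ of \emph{shared vertices} for each node $a$. We require that for each shared vertex $v$, the nodes $a$ with $v\in X_a$ form a subtree. The \emph{adhesion} of the layout is the maximum of $|X_a\cap X_b|$ over the edges $ab$ of $\cT$.

Each node $a$ is a player, who knows the layout and holds a graph $G_a$, called a \emph{piece}. The piece contains $X_a$ and any number of private vertices. The players have unlimited computational power. By writing bits on a common blackboard, they want to decide whether the union of the pieces is $H$-colorable. Dynamic programming is a protocol for this task, and uses $N\cdot|H|^t$ bits if the adhesion is $t$. Our main result gives the optimal base for every target.

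\begin{theorem}\label{thm:main}
Let $H$ be a fixed graph or finite relational structure, and let $k=\kappa(H)$.
\begin{compactenum}[(a)]
\item For every layout with $N$ nodes and adhesion at most $t$, where $t\geq1$, the \homo{H} problem has a deterministic protocol with $k^t\cdot(tN)^{\Oh(1)}$ bits.
\item If $k\geq2$, then already two players with $t$ shared vertices need $\Omega(k^t)$ bits, even if they use randomness and may err with probability $1/3$.
\end{compactenum}
\end{theorem}

The theorem uses no algebraic conjecture and no complexity hypothesis. Statement (b) follows from a standard gadget construction, and the main work lies in (a). The protocol has to be interactive. For example, \textsc{Horn-Sat} has projectivity number $1$, but a single message has to distinguish doubly exponentially many Horn relations on $t$ variables.

Theorem~\ref{thm:main} also tells us exactly what gadget reductions can prove about running times. Consider a reduction from \textsc{CNF-Sat} that translates the clauses one at a time, as the reductions behind Theorems~\ref{thm:LMS} and~\ref{thm:OR} do. Applied to a conjunction of two formulas on $s$ variables, it produces a graph whose pieces each depend on only one of the formulas. This suggests the following definition, in which $X$ and $Y$ stand for the two sets of satisfying assignments.

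For $\beta>1$, a \emph{piecewise reduction of base $\beta$} assigns to each $s$ a layout with $2^{o(s)}$ nodes and adhesion at most $s/\log_2\beta+o(s)$. To each pair $X,Y\subseteq\{0,1\}^s$ it assigns an instance with this layout, which is $H$-colorable if and only if $X\cap Y\neq\emptyset$. The piece at each node must be a function of $X$ alone or of $Y$ alone. There is no bound on the size of the pieces or on the time needed to construct them. The bound on the adhesion is the one that is needed to exclude all bases below $\beta$.

\begin{theorem}\label{thm:time}
Let $H$ be a fixed graph or finite relational structure with $k=\kappa(H)\geq2$.
\begin{compactenum}[(a)]
\item An $\Ohs((k-\epsilon)^{\pw(G)})$ algorithm for \homo{H} with $\epsilon>0$ would refute the SETH.
\item A piecewise reduction of base $\beta$ to \homo{H} exists if and only if $\beta\leq k$.
\end{compactenum}
\end{theorem}

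Thus for every target we obtain a lower bound on the running time, and no choice of gadgets can improve it. We do \emph{not} prove a matching upper bound on the running time, since the local computations in our protocol are expensive. We return to this gap in Section~\ref{sec:conclusion}.

Another consequence is purely graph-theoretic. A graph is \emph{$H$-critical} if it is not $H$-colorable but all its proper subgraphs are.

\begin{corollary}\label{cor:critical}
Let $H$ be a fixed graph with $k=\kappa(H)\geq2$. The largest number of components that can be obtained by deleting at most $t$ vertices from an $H$-critical graph is $\Omega(k^t)$ and at most $k^t\cdot (t+1)^{\Oh(1)}$.
\end{corollary}

Let us outline the protocol. The players maintain a common set of candidate colorings of the shared vertices. In each round they either find a solution or discard an inverse-polynomial fraction of the candidates. This scheme follows the protocol of Yannakakis~\cite{Yan} for cliques and independent sets, and the container approach to convex set disjointness of Braverman, Kol, Moran, and Saxena~\cite{BKMS}.

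Within a round, we use polymorphisms to combine polynomially many random candidates into a coloring that takes its values in smaller sets of colors. These sets come from Zhuk's theory of strong subalgebras~\cite{Zhuk21}. After a constant number of such steps no randomness is left, and we have one specific coloring. If some player cannot extend it, then her partial solutions form an independent set in a dense hypergraph on the candidates. She can then name many candidates that she does not accept.

Only one type of step needs long messages. In it the players run dynamic programming on at most $k^t$ classes of colorings of each separator. This step may occur several times in a round, so the main difficulty is to keep the costs from multiplying. We show that a single partial solution of each player can be reused for all the random samples (Lemma~\ref{lem:reuse}), and therefore the costs only add up.

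\section{Notation and preliminaries}
We write $[m]$ for $\{1,\ldots,m\}$ and $\Sym(A)$ for the group of permutations of $A$. For a tuple $x\in A^V$ and $W\subseteq V$, the restriction of $x$ to $W$ is $x|_W$. For $R\subseteq A^V$ we put $R|_W=\{x|_W : x\in R\}$ and $R|_v=\{x_v: x\in R\}$. Constants hidden in asymptotic notation may depend on $H$, also when they appear in exponents.

\subsection{Homomorphisms and communication}
The power $H^m$ has vertex set $V(H)^m$, and two tuples are adjacent if they are adjacent on every coordinate. Every graph $H$ has a core, unique up to isomorphism, that colors exactly the same graphs as $H$. So from now on $H$ is a core.

We use the language of graphs, but all proofs except that of Corollary~\ref{cor:critical} apply to relational structures without change. The pathwidth of a structure, or of a set of constraints, refers to the graph that joins two elements whenever they occur in a common tuple.

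In the \emph{set disjointness} problem, two players hold sets $X,Y\subseteq[h]$ and must decide whether $X\cap Y=\emptyset$.

\begin{theorem}[\cite{KS,KN}]\label{thm:disj}
Set disjointness needs at least $h$ bits in a deterministic protocol, and $\Omega(h)$ bits in a randomized protocol with error probability $1/3$.
\end{theorem}

\subsection{Polymorphisms and projectivity}\label{sec:poly}
Let $A=V(H)$ and $\kappa=\kappa(H)$, and let $\cC$ be the set of idempotent polymorphisms of $H$. It contains the projections $\pi_i$ and is closed under composition. A set $R\subseteq A^V$ is \emph{invariant} if it is closed under all $f\in\cC$, applied coordinatewise. The smallest invariant set containing $U$ is denoted by $\Sg(U)$. It consists of the tuples $f(u^1,\ldots,u^m)$ with $f\in\cC$ and $u^1,\ldots,u^m\in U$, so $\Sg(U)|_W=\Sg(U|_W)$. Singletons are invariant, and so are intersections, products, and restrictions of invariant sets. The set of all $H$-colorings of a graph is invariant as well.

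A \emph{projective quotient} of a non-empty invariant set $R$ is a surjection $c\colon R\to T$ such that each $f\in\cC$ has an index $i$ with
\[
c(f(x^1,\ldots,x^m))=c(x^i)\qquad\text{for all }x^1,\ldots,x^m\in R.
\]
Its \emph{size} is $|T|$. So $\kappa$ is the largest size of a projective quotient of an invariant subset of $A$.

The number $\kappa$ is computable. Indeed, the only operations on a finite set $T$ that preserve all ternary relations are the projections. Hence $c$ is a projective quotient if and only if the preimage of each subset of $T^3$ is invariant. To test whether a set $R$ is invariant, it suffices to inspect polymorphisms of arity $|R|$.

The next lemma is the source of the bound $\kappa^t$. For $\kappa=1$ it is a result of Bulatov and Jeavons~\cite{BJ}.

\begin{lemma}\label{lem:power}
Every projective quotient of an invariant set $R\subseteq A^t$ has size at most $\kappa^t$.
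\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $c\colon R\to T$ be a projective quotient. For $a\in R|_1$, the set $\{x\in R: x_1=a\}$ is invariant. Let $T_a$ be its image under $c$. After dropping the first coordinate, the inductive hypothesis gives $|T_a|\leq\kappa^{t-1}$.

Let $f\in\cC$, and let $i$ be its index with respect to $c$. For all $a_1,\ldots,a_m\in R|_1$ we have
\begin{equation}\label{eq:fibres}
T_{a_i}\subseteq T_{f(a_1,\ldots,a_m)},
\end{equation}
as we see by applying $f$ to tuples of $R$ that start with $a_1,\ldots,a_m$. Let $B$ be the set of those $a\in R|_1$ for which $T_a$ is inclusion-wise maximal. If $a_1,\ldots,a_m\in B$, then \eqref{eq:fibres} is an equality. So $B$ is invariant and $a\mapsto T_a$ is a projective quotient of $B$. Hence there are at most $\kappa$ distinct maximal sets $T_a$. They cover $T$, so $|T|\leq\kappa\cdot\kappa^{t-1}$.
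\end{proof}

We need one result from universal algebra. It holds for all finite idempotent algebras, whether or not the corresponding CSP is tractable.

\begin{theorem}[{Zhuk~\cite[Theorems 3.3 and 3.5(3)]{Zhuk21}}]\label{thm:zhuk}
Every invariant set $D\subseteq A$ with $|D|\geq2$ satisfies at least one of the following.
\begin{compactenum}[(1)]
\item There are an invariant set $\emptyset\neq B\subsetneq D$ and $\tau\in\cC$ such that $B$ is \emph{$\tau$-absorbing}. This means that $\tau(a_1,\ldots,a_m)\in B$ whenever all $a_i$ lie in $D$ and at most one of them lies outside $B$.
\item There is a partition of $D$ into at least two invariant \emph{blocks} with the following property. Let $m\geq3$, let $B_1,\ldots,B_m$ be blocks, and let $Q\subseteq D^m$ be invariant with $Q|_i=D$ for all $i$. If for each $i$ there is $x\in Q$ with $x_j\in B_j$ for all $j\neq i$, then $Q$ intersects $B_1\times\ldots\times B_m$.
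\item There are a prime $p$, an integer $m\geq1$, a surjection $\eta\colon D\to\mathbb{Z}_p^m$ with invariant fibers, and $f\in\cC$ such that $\eta(f(a,b,c))=\eta(a)-\eta(b)+\eta(c)$ for all $a,b,c\in D$.
\item There is an invariant set $\emptyset\neq B\subsetneq D$ such that each $f\in\cC$ has an index $i$ with $f(a_1,\ldots,a_m)\in B$ whenever $a_1,\ldots,a_m\in D$ and $a_i\in B$.
\end{compactenum}
\end{theorem}

In the terminology of~\cite{Zhuk21}, case (1) covers binary absorbing and central subuniverses. The blocks in (2) are PC subuniverses, (3) is a $p$-affine quotient, and (4) is a projective subuniverse.

The \emph{type} of $D$ is the first case that holds, and for each $D$ we fix objects witnessing it. We also fix a constant $d\geq2$ that bounds the arities of the operations $\tau$ chosen for the sets of type~(1).

\section{Communication complexity of finding homomorphisms}
In this section we prove Theorem~\ref{thm:main}(a). A vertex that belongs to only one set $X_a$ may be declared private. After this the set $V$ of shared vertices has size $n\leq tN$. We assume $n\geq1$, as otherwise one bit per player suffices.

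Let $R_a\subseteq A^{X_a}$ be the set of colorings of $X_a$ that extend to $H$-colorings of $G_a$, and let
\[
\widehat R_a=\{x\in A^V : x|_{X_a}\in R_a\}.
\]
These sets are invariant, and we will use no other property of the pieces. A \emph{solution} is an element of $\bigcap_a\widehat R_a$. The union of the pieces is $H$-colorable if and only if a solution exists.

\subsection{Containers and spanning sets}
We start with two lemmas that do not involve polymorphisms. The first is a simple container lemma for dense hypergraphs, in the spirit of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:container}
Let $\nu$ be a probability distribution on a finite set $\Omega$, and let $E\subseteq\Omega^\ell$ satisfy $\nu^\ell(E)\geq\gamma>0$. There is a family of at most $\ell\,|\Omega|^{\ell}$ sets $C\subseteq\Omega$, each with $\nu(C)\leq1-\gamma/(\ell+1)$, such that every $R\subseteq\Omega$ with $R^\ell\cap E=\emptyset$ is contained in one of them.
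\end{lemma}
\begin{proof}
For a sequence $\bar x\in\Omega^j$ with $0\leq j\leq\ell$, let $\rho(\bar x)$ be the probability that appending $\ell-j$ independent samples from $\nu$ gives an element of $E$. Put $\theta_j=\gamma\,(1-j/(\ell+1))$, and call $\bar x$ \emph{heavy} if $\rho(\bar x)\geq\theta_j$. For each heavy $\bar x$ of length $j<\ell$, include in the family the set
\[
C_{\bar x}=\{y\in\Omega : (\bar x,y)\text{ is not heavy}\}.
\]
Averaging over the next sample gives $\theta_j\leq\rho(\bar x)\leq\theta_{j+1}+1-\nu(C_{\bar x})$, which is the required bound on $\nu(C_{\bar x})$.

Now let $R^\ell\cap E=\emptyset$. The empty sequence is heavy, and no element of $R^\ell$ is heavy, because $\theta_\ell>0$. So a longest heavy sequence $\bar x$ with entries in $R$ has length less than $\ell$, and $R\subseteq C_{\bar x}$.
\end{proof}

Let $\Gamma=\Sym(A)\times\Sym(A)$. This group contains a copy of $\Sym(B)$ for each $B\subseteq A$, and a copy of $\mathbb{Z}_p\times\mathbb{Z}_p^m$ whenever $m\geq1$ and $p^m\leq|A|$. For $S\subseteq U\subseteq A^V$, we say that $S$ \emph{spans} $U$ if the following two conditions hold.
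\begin{compactitem}
\item[(S1)] We have $S|_I=U|_I$ for every $I\subseteq V$ with $|I|\leq d$.
\item[(S2)] Let $h_v\colon A\to\Gamma$, for $v\in V$, be arbitrary maps, and write $h(x)=(h_v(x_v))_{v\in V}$. Then for every $u\in U$, the element $h(u)$ lies in the subgroup of $\Gamma^V$ generated by $h(S)$.
\end{compactitem}
A spanning set need not generate $U$ under $\cC$. Its advantage is that it can be found by sampling, provided we first discard a part of the distribution.

\begin{lemma}\label{lem:span}
There is $\ell=\Oh(n^{2d})$ with the following property. For every distribution $\nu$ on $A^V$ there is a non-empty subset $U$ of its support such that, for independent samples $x^1,\ldots,x^\ell$ from $\nu$, the set $\{x^1,\ldots,x^\ell\}\cap U$ spans $U$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $\Gamma^*$ be the direct product of copies of $\Gamma$ indexed by all maps $g\colon A\to\Gamma$. Define $\iota\colon A\to\Gamma^*$ by $\iota(a)=(g(a))_g$, and extend it coordinatewise to $\iota\colon A^V\to(\Gamma^*)^V$. For $S\subseteq A^V$, let
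\[
\cl(S)=\bigl\{u\in A^V:\ u|_I\in S|_I\text{ whenever }|I|\leq d,\ \text{ and }\ \iota(u)\in\langle\iota(S)\rangle\bigr\}.
\]
If $S\subseteq U\subseteq\cl(S)$, then $S$ spans $U$. Indeed, to obtain (S2) we apply the group homomorphism $(\Gamma^*)^V\to\Gamma^V$ that selects on coordinate $v$ the component indexed by $h_v$.

The map $\cl$ is a closure operator, and both $\emptyset$ and $A^V$ are closed. A closed set $F$ is determined by its restrictions to at most $d$ coordinates, together with the subgroup $\langle\iota(F)\rangle$. A proper subgroup has at most half the size of the group. So there is $\lambda=\Oh(n^d)$ such that every chain of closed sets has at most $\lambda$ strict inclusions.

For a closed set $F$, let $\operatorname{ht}(F)$ be the largest number of strict inclusions in a chain of closed sets that ends with $F$. Choose a closed $F$ that maximizes $\nu(F)-\operatorname{ht}(F)/(2\lambda)$. Comparing it with $A^V$ gives $\nu(F)\geq1/2$. Comparing it with a closed set $F'\subsetneq F$ gives $\nu(F\setminus F')\geq1/(2\lambda)$. Let $U$ be the intersection of $F$ with the support of $\nu$.

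Draw samples one at a time, and let $S$ be the set of those seen so far that lie in $U$. As long as $\cl(S)\neq F$, the next sample enlarges $\cl(S)$ with probability at least $1/(2\lambda)$. So the expected number of samples until $\cl(S)=F$ is at most $2\lambda^2$. By Markov's inequality we can take $\ell=4\lambda^2$.
\end{proof}

\subsection{Shrinking the sets of colors}\label{sec:shrink}
Throughout this subsection we fix a non-empty set $U\subseteq A^V$ and an invariant set $D\subseteq A$ with $|D|\geq2$. We write
\[
R=\Sg(U),\qquad D_v=R|_v,\qquad V_D=\{v\in V: D_v=D\}.
\]
From any set $S$ that spans $U$ we want to produce a tuple whose coordinates in $V_D$ lie in proper invariant subsets of $D$. These subsets must not depend on $S$. For the first three types this needs no communication. The induction in type (1) below is the usual Baker--Pixley argument for absorption~\cite{BP,BK}.

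\begin{lemma}\label{lem:easy}
Let $D$ be of type (1), (2), or (3). There are invariant sets $B_v\subsetneq D$, for $v\in V_D$, such that for every $S$ spanning $U$, some $z\in\Sg(S)$ satisfies $z_v\in B_v$ for all $v\in V_D$.
\end{lemma}
\begin{proof}
A spanning set is non-empty, so we may assume that $V_D\neq\emptyset$. Once the sets $B_v$ are chosen, we say that a tuple $z$ \emph{fits} a set $I\subseteq V_D$ if $z_v\in B_v$ for all $v\in I$. In each type we choose the sets so that some element of $R$ fits $V_D$. By (S1), we have $\Sg(S)|_I=R|_I$ whenever $|I|\leq d$. So for $|I|\leq d$ some element of $\Sg(S)$ fits $I$.

\emph{Type (1).} Let $B$ and the $m$-ary operation $\tau$ witness the type. Choose $\tau$-absorbing invariant sets $B_v\subseteq D$ such that the set $Z$ of elements of $R$ that fit $V_D$ is non-empty and, subject to this, $\sum_v|B_v|$ is minimum. This is possible, as $D$ itself is $\tau$-absorbing.

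Applying $\tau$ to elements of $R$, of which at most one lies outside $Z$, gives an element of $Z$. Since $R|_v=D$, it follows that the invariant set $Z|_v$ is $\tau$-absorbing for each $v\in V_D$. By minimality, $Z|_v=B_v$. If $B_v=D$, then we could replace $B_v$ with $B$ and keep $Z$ non-empty. So each $B_v$ is a proper subset of $D$.

We show by induction on $|I|$ that some element of $\Sg(S)$ fits $I$. If $|I|>d$, pick distinct $v_1,\ldots,v_m\in I$ and elements $z^i\in\Sg(S)$ that fit $I\setminus\{v_i\}$. Then $\tau(z^1,\ldots,z^m)$ fits $I$.

\emph{Type (2).} Fix $u\in U$ and let $B_v$ be the block containing $u_v$. Again we use induction on $|I|$. For $|I|>d\geq2$, the inductive step is the property from Theorem~\ref{thm:zhuk}(2), applied to $Q=\Sg(S)|_I$.

\emph{Type (3).} Fix $u\in U$ and let $B_v$ be the fiber of $\eta$ containing $u_v$. For $x\in R$ write $\eta(x)=(\eta(x_v))_{v\in V_D}$. Apply (S2) with $h_v(a)=(1,\eta(a))\in\mathbb{Z}_p\times\mathbb{Z}_p^m$ for $v\in V_D$ and $a\in D$, and with $h_v(a)$ equal to the identity otherwise. We obtain that $\eta(u)$ is a linear combination of the vectors in $\eta(S)$, with coefficients that sum to $1$. The set $\eta(\Sg(S))$ is closed under $x-y+z$, so it is an affine subspace. Thus it contains $\eta(u)$, as required.
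\end{proof}

In the rest of this subsection $D$ is of type (4), witnessed by $B$. First we note that the index in Theorem~\ref{thm:zhuk}(4) is unique for each $f\in\cC$. Suppose that $f$ has two such indices. Substituting $x$ for one of them and $y$ for all other arguments gives a binary operation $\tau(x,y)$ for which $B$ is $\tau$-absorbing. Then $D$ would be of type (1). We denote the unique index by $\xi(f)$. Uniqueness implies that
\begin{equation}\label{eq:xi}
\xi(\pi_i)=i\qquad\text{and}\qquad \xi\bigl(f(g_1,\ldots,g_m)\bigr)=\xi\bigl(g_{\xi(f)}\bigr),
\end{equation}
where $g_1,\ldots,g_m\in\cC$ have a common arity.

For $S\subseteq R$, an \emph{$S$-move} is a map of the form
\[
q(x)=f(x,u^1,\ldots,u^m),\qquad\text{where } m\geq0,\ f\in\cC,\ \xi(f)=1,\ \text{and } u^1,\ldots,u^m\in S.
\]
On each coordinate $v$ it acts through a map $q_v\colon D_v\to D_v$. We identify $q$ with the tuple $(q_v)_{v\in V}$, so we can apply it to any element of $\prod_{v\in W}D_v$, for any $W\subseteq V$. Let $M(S)$ be the set of $S$-moves. By \eqref{eq:xi}, it contains the identity and is closed under composition, and $M(U)=M(R)$. We call the elements of $M=M(U)$ simply \emph{moves}.

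Moves map each set $R|_W$ into itself. A \emph{class} of $R|_W$ is a minimal non-empty subset that is closed under moves. Equivalently, it is a non-empty subset closed under moves in which every element can be sent to every other one by a move. Distinct classes are disjoint, and restricting a class to fewer coordinates gives a class. Some elements of $R|_W$ may belong to no class.

\begin{lemma}\label{lem:classes}
The set $R|_W$ has at most $\kappa^{|W|}$ classes, and each of them is invariant. If $v\in V_D$, then each class of $D_v$ is a proper subset of $D$.
\end{lemma}
\begin{proof}
Let $f\in\cC$ and $x^1,\ldots,x^m\in R|_W$. The tuple $f(x^1,\ldots,x^m)$ is the image of $x^{\xi(f)}$ under a move: we extend the other arguments to elements of $R$ and reorder the variables of $f$. So if $x^{\xi(f)}$ lies in a class, then $f(x^1,\ldots,x^m)$ lies in the same class. Hence each class is invariant, and so is the union of all classes. Moreover, sending each element of this union to its class is a projective quotient, so Lemma~\ref{lem:power} bounds the number of classes. If $v\in V_D$, then $B$ is a non-empty proper subset of $D_v$ that is closed under moves, so $D_v$ is not a class.
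\end{proof}

The next lemma is the key step. It says that one element of a class, together with any spanning set, generates a prescribed image of the whole class. The use of an idempotent map with a smallest image is borrowed from tame congruence theory~\cite{HM}.

\begin{lemma}\label{lem:reuse}
For every $S$ spanning $U$ there is $e_S\in M(S)$ with the following properties.
\begin{compactenum}[(a)]
\item For every $x\in R$, the tuple $e_S(x)$ lies in a class of $R$.
\item If $W\subseteq V$ and $y,y'$ lie in the same class of $R|_W$, then $e_S(y')\in\Sg(S|_W\cup\{y\})$.
\end{compactenum}
\end{lemma}
\begin{proof}
For $v\in V$, let $r_v$ be the minimum of $|q_v(D_v)|$ over all $q\in M$. Since $S|_v=U|_v$, this minimum is attained by an $S$-move. Compose one such $S$-move for each $v$, and take a positive power $e$ of the result that satisfies $e\circ e=e$. Then $e\in M(S)$, and the set $E_v=e_v(D_v)$ has exactly $r_v$ elements for every $v$. We put $e_S=e$.

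Let $q\in M$. By the minimality of $r_v$, the map $e_vq_ve_v$ has image $E_v$, so it restricts to a permutation of $E_v$. Let $[q]\in\prod_{v\in V}\Sym(E_v)$ be the tuple of these permutations. Note that $eqe=[q]\circ e$.

Some positive power of $[q]$ is the identity, so $(eqe)^j=e$ for some $j\geq1$. Thus, for every move $q$, some move takes $q(e(x))$ back to $e(x)$. It follows that the set of images of $e(x)$ under moves is a class, which proves (a).

Next we show that
\begin{equation}\label{eq:sandwich}
eqe\in M(S)\qquad\text{for every }q\in M.
\end{equation}
Since $[q][q']=[qeq']$, the set $\Delta=\{[q]:q\in M(S)\}$ is a subgroup of the finite group $\prod_v\Sym(E_v)$. The map $eqe$ is determined by $[q]$, so it suffices to prove that $[q]\in\Delta$ for every $q\in M$.

Write $q(x)=f(x,u^1,\ldots,u^m)$ with $u^1,\ldots,u^m\in U$. We use induction on the number of indices $i$ with $u^i\notin S$. If there are none, we are done. Otherwise, say $u^1\notin S$, and for $w\in U$ define the move
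\[
q^w(x)=f(x,w,u^2,\ldots,u^m).
\]
The $v$-th component of $[q^w]$ depends on $w$ only through $w_v$. Regarding $\Sym(E_v)$ as a subgroup of $\Gamma$, we can therefore write $[q^w]=h(w)$ for suitable maps $h_v\colon A\to\Gamma$. By (S2), the element $[q]=h(u^1)$ lies in the group generated by the elements $[q^w]$ with $w\in S$. These belong to $\Delta$ by the inductive hypothesis. This proves \eqref{eq:sandwich}.

Finally, let $y$ and $y'$ be as in (b). The tuple $e(y)$ lies in their class, so $y'=q(e(y))$ for some $q\in M$. Hence $e(y')=(eqe)(y)$. By \eqref{eq:sandwich}, this is the image of $y$ under an $S$-move, so it belongs to $\Sg(S|_W\cup\{y\})$.
\end{proof}

\subsection{The protocol}
We call an object \emph{public} if it is determined by the layout and the contents of the blackboard. All arbitrary choices below are made by a rule fixed in advance. Distributions are used only to define sets, so the protocol is deterministic.

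List the non-empty invariant subsets of $A$ as $D^1,\ldots,D^r$, in order of non-decreasing size. A distribution $\nu$ on $A^V$ has \emph{level at most $j$} if for every $v\in V$ there is $i\leq j$ such that $x_v\in D^i$ for all $x$ in the support of $\nu$. Every distribution has level at most $r$. Let $\ell$ be given by Lemma~\ref{lem:span}, and put
\[
\delta=\frac{1}{2N(\ell+1)}.
\]
The following lemma describes one round.

\begin{lemma}\label{lem:round}
Let $j\in[r]$ and let $\nu$ be a public distribution of level at most $j$. Using $\Oh(j\,(N\kappa^t+Nn+\ell n))$ bits, the players can make public either a solution, or a node $a$ and a set $C\subseteq A^V$ such that
\[
\widehat R_a\subseteq C\qquad\text{and}\qquad\nu(C)\leq1-\delta^j.
\]
\end{lemma}
\begin{proof}
We use induction on $j$. Let $D=D^j$. If $|D|=1$, which includes the case $j=1$, then $\nu$ is concentrated on a single tuple $x$. Each player $a$ announces whether $x\in\widehat R_a$. Either $x$ is a solution, or we take a node $a$ with $x\notin\widehat R_a$ and $C=A^V\setminus\{x\}$.

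So let $|D|\geq2$. Apply Lemma~\ref{lem:span} to $\nu$ to obtain $U$, and define $R$, $D_v$, and $V_D$ as in Section~\ref{sec:shrink}. For $v\notin V_D$, the set $D_v$ is one of $D^1,\ldots,D^{j-1}$, and so is every non-empty proper invariant subset of $D$.

For a sequence $\bar x\in(A^V)^\ell$, let $S(\bar x)$ be the set of its entries that lie in $U$. Call $\bar x$ \emph{good} if $S(\bar x)$ spans $U$. The good sequences have $\nu^\ell$-measure at least $1/2$. A \emph{shrinking map} is a map $z$ from the good sequences to $A^V$ with the following properties.
\begin{compactitem}
\item[(Z1)] For every $v\in V$ there is $i<j$ such that $z(\bar x)_v\in D^i$ for all good $\bar x$.
\item[(Z2)] For every node $a$, if all entries of a good sequence $\bar x$ lie in $\widehat R_a$, then $z(\bar x)\in\widehat R_a$.
\end{compactitem}

Suppose first that a shrinking map $z$ is public. Let $\nu'$ be the distribution of $z(\bar x)$, where $\bar x$ is drawn from $\nu^\ell$ conditioned on being good. By (Z1) it has level at most $j-1$, so the players can apply the inductive hypothesis. If they find a solution, we are done. Otherwise they obtain a node $a$ and a set $C'\supseteq\widehat R_a$ with $\nu'(C')\leq1-\delta^{j-1}$. The public set
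\[
E=\{\bar x : \bar x\text{ is good and }z(\bar x)\notin C'\}
\]
has measure at least $\delta^{j-1}/2$, and by (Z2) it is disjoint from $(\widehat R_a)^\ell$. Player $a$ uses $\Oh(\ell n)$ bits to name a set $C\supseteq\widehat R_a$ from the family given by Lemma~\ref{lem:container}. It satisfies $\nu(C)\leq1-\delta^{j-1}/(2(\ell+1))\leq1-\delta^j$.

It remains to find a shrinking map, or to finish the round directly. If $D$ is of type (1), (2), or (3), we let $z(\bar x)\in\Sg(S(\bar x))$ be the tuple from Lemma~\ref{lem:easy}. Then (Z1) is clear, and (Z2) holds because $\widehat R_a$ is invariant.

Now let $D$ be of type (4). The players run dynamic programming on classes. Root $\cT$ at a node~$o$. For $a\neq o$, let $W_a$ be the intersection of $X_a$ with the set of shared vertices of its parent. Let $W_o=\emptyset$, so that $R|_{W_o}$ has exactly one class. From the leaves to the root, each player $a$ announces the set $P_a$ of those classes of $R|_{W_a}$ that have a witness. Here a \emph{witness} for a class $J$ is a tuple $y\in R_a$ such that
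\begin{compactitem}
\item $y$ lies in a class of $R|_{X_a}$ and $y|_{W_a}\in J$, and
\item for every child $b$ of $a$, the class of $y|_{W_b}$ belongs to $P_b$.
\end{compactitem}
The classes are public, so by Lemma~\ref{lem:classes} this takes at most $N\kappa^t$ bits.

\emph{Case 1: $P_o=\emptyset$.} For a good sequence $\bar x$, let $y(\bar x)$ be the image under $e_{S(\bar x)}$ of the first entry of $\bar x$ that lies in $U$. Then $y(\bar x)\in\Sg(S(\bar x))$. By Lemma~\ref{lem:reuse}(a), every restriction of $y(\bar x)$ lies in a class.

We say that $\bar x$ \emph{fails} at $a$ if the class of $y(\bar x)|_{W_a}$ is not in $P_a$. Let $E_a$ be the public set of good sequences that fail at $a$ but at no child of $a$. Every good sequence fails at $o$, so it belongs to some $E_a$. Hence there is a node $a$ with $\nu^\ell(E_a)\geq1/(2N)$.

If all entries of some $\bar x\in E_a$ were in $\widehat R_a$, then we would have $y(\bar x)\in\widehat R_a$. The tuple $y(\bar x)|_{X_a}$ would then be a witness for a class outside $P_a$, which is impossible. So $E_a$ is disjoint from $(\widehat R_a)^\ell$. By Lemma~\ref{lem:container}, player $a$ can name a set $C\supseteq\widehat R_a$ with $\nu(C)\leq1-\delta$, and the round ends.

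\emph{Case 2: $P_o\neq\emptyset$.} From the root to the leaves, each player $a$ announces one witness $y^a$. The root chooses any witness. A child $b$ of $a$ chooses a witness for the class of $y^a|_{W_b}$. This takes $\Oh(Nn)$ bits.

The witnesses need not agree on the shared vertices, so we align them by moves $q^a$, chosen from the root to the leaves. Let $q^o$ be the identity. For a child $b$ of $a$, the tuples $q^a(y^a)|_{W_b}$ and $y^b|_{W_b}$ lie in the same class. So there is a move $q^b$ with $q^b(y^b)|_{W_b}=q^a(y^a)|_{W_b}$. The nodes containing a given shared vertex form a subtree, so we obtain a public tuple $w\in\prod_{v\in V}D_v$ with $w|_{X_a}=q^a(y^a)$ for all $a$. In particular, $w|_{X_a}$ lies in the class of $y^a$. Define
\[
z(\bar x)=e_{S(\bar x)}(w).
\]
For each $v$, the value $z(\bar x)_v$ lies in the class of $D_v$ that contains $w_v$. By Lemma~\ref{lem:classes}, this class is invariant, and it is a proper subset of $D$ if $v\in V_D$. This gives (Z1). If all entries of a good sequence $\bar x$ lie in $\widehat R_a$, then Lemma~\ref{lem:reuse}(b) yields
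\[
z(\bar x)|_{X_a}\in\Sg\bigl(S(\bar x)|_{X_a}\cup\{y^a\}\bigr)\subseteq R_a .
\]
This gives (Z2), so $z$ is a public shrinking map.

In every case the players make at most one recursive call and write $\Oh(N\kappa^t+Nn+\ell n)$ further bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The players maintain a public set $K\subseteq A^V$ that contains all solutions. Initially $K=A^V$. While $K\neq\emptyset$, they apply Lemma~\ref{lem:round} with $j=r$ to the uniform distribution on $K$. If they find a solution, they accept. Otherwise they replace $K$ with $K\cap C$, which loses no solution because $C\supseteq\widehat R_a$. If $K$ becomes empty, they reject.

Each round without a solution multiplies $|K|$ by at most $1-\delta^r$. So there are at most $\delta^{-r}\,n\ln|A|+1$ rounds. Since $r$ and $d$ are constants and $n\leq tN$, the total number of bits is $\kappa^t\cdot(tN)^{\Oh(1)}$.
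\end{proof}

\section{Lower bounds}
In this section we assume that $k=\kappa(H)\geq2$, and we fix an invariant set $B\subseteq A$ with a projective quotient $c\colon B\to[k]$. We first build gadgets and prove the lower bounds. Then we use the protocol to show that these gadgets cannot be improved.

\subsection{Gadgets}
A relation $Q\subseteq[k]^s$ is \emph{non-degenerate} if it is non-empty, no coordinate is constant on $Q$, and no two coordinates are equal throughout $Q$. Let $c^{-1}(Q)\subseteq B^s$ be its coordinatewise preimage. The following lemma is the classical indicator construction~\cite{Gei}, of which the edge gadget of~\cite{OR} is a special case.

\begin{lemma}\label{lem:gadget}
For every non-degenerate $Q\subseteq[k]^s$ there is a graph $F_Q$, containing a copy of $H$ and distinct vertices $x_1,\ldots,x_s$ outside this copy, such that
\[
\{(f(x_1),\ldots,f(x_s)) : f\text{ is an $H$-coloring of $F_Q$ that is the identity on }H\}=c^{-1}(Q).
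\]
\end{lemma}
\begin{proof}
Let $c^{-1}(Q)=\{b^1,\ldots,b^m\}$. This set is invariant, because $c$ is a projective quotient. Take $F_Q=H^m$, identify $H$ with the set of constant tuples, and put $x_i=(b^1_i,\ldots,b^m_i)$. Since $Q$ is non-degenerate, the tuples $x_i$ are distinct and not constant.

The colorings $f$ in the statement are exactly the $m$-ary idempotent polymorphisms. For each of them, $(f(x_1),\ldots,f(x_s))=f(b^1,\ldots,b^m)\in c^{-1}(Q)$. The tuple $b^j$ is obtained from $f=\pi_j$.
\end{proof}

Let $\Phi$ be a set of constraints over $[k]$, each of which imposes a non-degenerate relation on a tuple of distinct variables. We define a graph $G_\Phi$ as follows. Start with the variables and one copy of $H$. For each constraint with relation $Q$, add a new copy of $F_Q$. Identify its copy of $H$ with the common one, and its vertices $x_i$ with the variables of the constraint.

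\begin{lemma}\label{lem:encode}
The graph $G_\Phi$ is $H$-colorable if and only if $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Since $H$ is a core, an $H$-coloring of $G_\Phi$ acts on the common copy of $H$ as an automorphism. After composing with its inverse, we may assume that it acts as the identity. By Lemma~\ref{lem:gadget}, applying $c$ to the colors of the constrained variables satisfies $\Phi$. Conversely, given a satisfying assignment, color each variable with a preimage of its value under $c$, and color $H$ by the identity. By Lemma~\ref{lem:gadget}, this coloring extends to every gadget.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $s=t-|H|$. We may assume that $s\geq3$. For $X\subseteq[k]^s$, let $\Phi_X$ consist of the constraints $(x_1,\ldots,x_s)\neq\sigma$ for all $\sigma\in[k]^s\setminus X$. Their relations are non-degenerate.

Two players with sets $X,Y\subseteq[k]^s$ build the pieces $G_{\Phi_X}$ and $G_{\Phi_Y}$, which share the variables and the copy of $H$. By Lemma~\ref{lem:encode}, the union is $H$-colorable if and only if $X\cap Y\neq\emptyset$. So Theorem~\ref{thm:disj} gives the lower bound $\Omega(k^s)=\Omega(k^t)$.
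\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(a)]
Suppose that all constraints of $\Phi$ have arity at most $3$. Then the gadgets have constant size. Given a path decomposition of $\Phi$, add the copy of $H$ to every bag. For each constraint, duplicate an original bag that contains its variables, and add the vertices of its gadget to the duplicate. We obtain a path decomposition of $G_\Phi$ whose width is larger by only a constant. So an $\Ohs((k-\epsilon)^{\pw(G)})$ algorithm for \homo{H} decides $\Phi$ in time $\Ohs((k-\epsilon)^{\pw(\Phi)})$.

If $k\geq3$, then $k$-\textsc{Coloring} is of this form, as disequality is non-degenerate, and Theorem~\ref{thm:LMS} applies. If $k=2$, take a CNF formula with $n$ variables. Remove unit clauses by propagation, and split each long clause into a chain of clauses of width $3$ using new variables. The result has pathwidth at most $n+\Oh(1)$, and clauses on two or three distinct variables are non-degenerate. So we would solve \textsc{CNF-Sat} in time $\Ohs((2-\epsilon)^n)$.
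\end{proof}

\subsection{Optimality of the gadgets}

\begin{proof}[Proof of Theorem~\ref{thm:time}(b)]
If $\beta\leq k$, we embed $\{0,1\}^s$ into $[k]^{s'}$, where $s'=\max(3,\lceil s/\log_2k\rceil)$, and use the two pieces from the proof of Theorem~\ref{thm:main}(b).

Conversely, a piecewise reduction of base $\beta$ yields a protocol for set disjointness on the universe $\{0,1\}^s$. The owner of $X$ simulates the nodes whose pieces depend on $X$, the owner of $Y$ simulates the others, and they run the protocol from Theorem~\ref{thm:main}(a). By Theorem~\ref{thm:disj},
\[
2^s\leq k^{\,s/\log_2\beta+o(s)}\cdot2^{o(s)} .
\]
Letting $s$ tend to infinity, we get $\beta\leq k$.
\end{proof}

The same argument applies to a reduction that uses randomness, or that adaptively produces $2^{o(s)}$ instances of this kind.

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Let $G$ be $H$-critical, let $Z$ be a set of at most $t$ vertices, and let $C_1,\ldots,C_h$ be the components of $G-Z$. For $X\subseteq[h]$, let $G_X$ be obtained from $G$ by deleting all $C_i$ with $i\in X$. Glue disjoint copies of $G_X$ and $G_Y$ along $Z$. The result is $H$-colorable if and only if $G_{X\cap Y}$ is, and by criticality this happens if and only if $X\cap Y\neq\emptyset$. Theorems~\ref{thm:disj} and~\ref{thm:main}(a) now give $h\leq k^t\cdot(t+1)^{\Oh(1)}$.

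For the lower bound, let $s=t-|H|\geq3$, and consider the graph $G=G_{\Phi_\emptyset}$ from the proof of Theorem~\ref{thm:main}(b). It is not $H$-colorable. Let $Z$ consist of the variables and the copy of $H$. For $\sigma\in[k]^s$, let $F^\sigma$ be the gadget that forbids $\sigma$.

We claim that deleting the vertices of $F^\sigma-Z$ makes $G$ colorable. Color $H$ by the identity and the variables by a tuple from $c^{-1}(\sigma)$. This extends to all other gadgets. It remains to check the edges of $F^\sigma$ inside $Z$. Each of them involves at most two variables. If we change the color of a third variable to one with a different value of $c$, the coloring extends to $F^\sigma$. So this edge is mapped to an edge, which proves the claim.

Thus every $H$-critical subgraph of $G$ contains a vertex of $F^\sigma-Z$ for each $\sigma$. Deleting its vertices in $Z$ leaves at least $k^s=\Omega(k^t)$ components.
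\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that a single integer $\kappa(H)$ is the optimal base for three quantities: the communication across a separator, the lower bounds provable by piecewise reductions, and the number of components of a critical graph after deleting a separator.

This integer agrees with the base in Theorem~\ref{thm:OR} whenever statement (b) of that theorem applies. Indeed, if $H=H_1\times\ldots\times H_m$, then two players can exchange one table for each factor. So $\kappa(H)\leq\max_i|H_i|$ by Theorem~\ref{thm:main}(b). If $H_1$ is truly projective, then it is a projective core, and the reduction of~\cite{OR} from \homo{H_1} to \homo{H} replaces each edge by a gadget. It does not change the shared vertices, so Theorem~\ref{thm:main} gives $\kappa(H)\geq|H_1|$.

The main remaining question is whether the protocol can be turned into an algorithm. Its dynamic programming phase has only $\kappa(H)^t$ states per separator. However, we do not know how to sample from the set of candidates, or how to find the containers, within the same budget.

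\begin{conjecture}\label{con:time}
For every finite relational structure $H$ and every $\epsilon>0$, the \homo{H} problem can be solved in time $\Ohs((\kappa(H)+\epsilon)^t)$, given a tree decomposition of width $t$.
\end{conjecture}

By Theorem~\ref{thm:time}, this running time would be optimal under the SETH, and no piecewise reduction can give evidence against it. The following special case shows where the difficulty lies.

\begin{example*}
Let $A=[m]\cup\{+,-\}$, and define a binary operation as follows. If $x$ is a sign or $x=y$, then $x\cdot y=x$. If $x$ is a number and $y$ is a sign, then $x\cdot y=y$. For distinct numbers, $x\cdot y$ is the sign of $x-y$. A projective quotient identifies $x\cdot y$ always with $x$ or always with $y$. In both cases it collapses every invariant set that contains a number. So every core with this polymorphism has projectivity number at most $2$, however large $m$ is.

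For any antichain $Q\subseteq[m]^3$, the operation preserves the relation that consists of $Q$ and all triples containing both signs. In an instance built from such relations, the product of two different numerical solutions is a solution that uses a sign. If no solution uses a sign, there is therefore at most one solution, and the players find it with $2^t\cdot(tN)^{\Oh(1)}$ bits. We do not know how to find it in time $\Ohs(c^t)$ for any constant $c$ independent of $m$.
\end{example*}

Finally, it would be interesting to extend Theorem~\ref{thm:main} to valued CSPs, and to decide whether the degree of its polynomial factor can be made independent of $H$.

\end{document}
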